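\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{{\mathbb R}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Inscribable cubical polytopes and products of polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the dimensions in which the $k$-skeleton of a product of segments and even polygons
is the $k$-skeleton of an inscribed polytope. The construction, by iterated reflections, shows that
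the neighborly cubical polytopes of Joswig and Ziegler are inscribable, that inscribed $4$-polytopes
reach fatness $9-\eps$, and that the closed cone spanned by the $g$-vectors of inscribed cubical
polytopes contains the whole nonnegative orthant.
\end{abstract}

\section{Introduction}

\begin{quote}
\emph{Can a polytope that is far from simplicial have extreme face numbers, and still have all its
vertices on a sphere?}
\end{quote}
The study of inscribed polytopes goes back to Steiner \cite{Steiner}. In dimension~$3$, Steinitz
\cite{Steinitz} found the first combinatorial types that cannot be inscribed, and Hodgson, Rivin \&
Smith \cite{HRS} reduced the problem to linear programming. Gonska \& Ziegler \cite{GZ}, who
characterized the inscribable stacked polytopes in all dimensions, asked what inscribability does to
$f$-vectors. They showed that it excludes no $f$-vector of a $3$-polytope, and that the Lower and the
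Upper Bound Theorem remain tight. Gonska \& Padrol \cite{GP} then inscribed superexponentially many
neighborly polytopes.

For $d\ge4$ these positive results concern simplicial polytopes, whose vertices can be moved
independently on the sphere. Other polytopes impose equations, since every $2$-face has to be inscribed
in a circle, and here there are obstructions. The duals of large cyclic polytopes are not inscribable
(Chen \& Padrol \cite{CP}), and no inscribed $4$-polytope has the $f$-vector $(20,40,28,8)$ (Doolittle
et al.\ \cite{Doolittle}).

The main source of extremal non-simplicial polytopes is the projection of deformed products. It gives
the neighborly cubical polytopes of Joswig \& Ziegler \cite{JZ}, the fat $4$-polytopes of Ziegler
\cite{Z04}, their common generalization by Sanyal \& Ziegler \cite{SZ}, and the cubical polytopes of
Adin, Kalmanovich \& Nevo \cite{AKN}. Neither deformation nor projection keeps vertices on a sphere,
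and a count of parameters suggests that this cannot be repaired. A cubical $4$-polytope with the graph
of the $n$-cube has $\frac34(n-2)2^n$ quadrilaterals, all of which would have to be circular, while its
vertices have only $3\cdot2^n$ degrees of freedom on the sphere. So we are led to ask:
\begin{quote}
\emph{How much of the combinatorics of projected products survives on the sphere?}
\end{quote}
Our main result says that no skeleton is lost. An \emph{even product} is a product of segments and of
polygons with an even number of vertices.

\begin{theorem}\label{thm:skeleta}
Let $\Pi$ be an even product of dimension $n$, and let $k\ge1$ with $2k+2\le n$. There is an inscribed
$d$-polytope whose $k$-skeleton is isomorphic to that of $\Pi$ if and only if
\[
2k+2\le d\le n.
\]
The polytope can be chosen with rational vertices on the unit sphere, and cubical if $\Pi$ is a cube.
\end{theorem}

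The two inequalities are necessary for arbitrary polytopes, so the sphere adds no condition. For cubes
we get more: every cubical polytope produced by the Sanyal--Ziegler construction is inscribable
(Proposition~\ref{prop:SZ}). This includes the polytopes of \cite{JZ} and \cite{AKN}. Previously, a
symmetric example with $n=d+1$ and $d$ even, given in \cite[Sect.~4.1]{JZ}, was visibly inscribed.

The \emph{fatness} $(f_1+f_2-20)/(f_0+f_3-10)$ and the \emph{complexity} $(f_{03}-20)/(f_0+f_3-10)$ are
the key parameters in the $f$-vector problem for $4$-polytopes \cite{Z02}. Here $f_{03}$ counts
vertex-facet incidences. The largest published values that we know of are $9-\eps$ and $16-\eps$
\cite{Z04}. Inscribed polytopes attain both.

\begin{theorem}\label{thm:fat}
For all $r\ge2$ and all even $m\ge4$ there is an inscribed $4$-polytope with
\[
(f_0,f_1,f_2,f_3;f_{03})=m^r\Bigl(1,\ r,\ \tfrac{5r-6}4+\tfrac rm,\ \tfrac{r-2}4+\tfrac rm;\ 4r-4\Bigr).
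\]
As $r,m\to\infty$, its fatness tends to $9$ and its complexity tends to $16$.
\end{theorem}

The $f$-vector of a cubical $d$-polytope is encoded by its cubical $g$-vector
$g^c\in\R^{\lfloor d/2\rfloor}$, which we recall in Section~\ref{subsec:gc}. Babson, Billera \& Chan
\cite{BBC} conjectured that these vectors span the nonnegative orthant as a closed convex cone, and it is
proved in \cite{AKN} that the cone contains the orthant. Inscribed polytopes suffice for this, and they
approximate the $g$-vector of every simplicial polytope of dimension $d-2$.

\begin{theorem}\label{thm:cone}
Let $d\ge4$ and $k=\lfloor d/2\rfloor-1$. For every simplicial $(d-2)$-polytope $\Delta$ there is a
sequence of inscribed cubical $d$-polytopes along which
\[
\tfrac1{f_0}\,(g^c_1,g^c_2,\dots,g^c_{k+1})\ \longrightarrow\ (1,g_1(\Delta),\dots,g_k(\Delta)).
\]
The closed convex cone spanned by the cubical $g$-vectors of inscribed cubical $d$-polytopes contains the
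nonnegative orthant.
\end{theorem}

Thus every homogeneous linear inequality in $g^c$ that holds for inscribed cubical polytopes follows
from the conjectured inequalities $g^c_i\ge0$.
\smallskip

Stereographic projection turns these results into statements about Delaunay subdivisions, for example
the following one.

\begin{corollary}\label{cor:Delaunay}
For every $n\ge4$ there is a set of $2^n-1$ points in $\R^3$ whose Delaunay subdivision consists of
$(n-2)(2^{n-2}-2)$ combinatorial cubes.
\end{corollary}

These results do not characterize the $f$-vectors of inscribed polytopes. In particular, we do not
decide whether the fatness of inscribed $4$-polytopes is bounded.

Our polytopes arise from one point by repeated reflection in hyperplanes through the origin, so they are
inscribed from the start. The work lies in making the required faces appear, which we achieve with
nearly parallel mirrors on widely separated scales. Iterated reflections were used for polyhedral
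surfaces of high genus by McMullen, Schulz \& Wills \cite{MSW}, and for extended formulations by Kaibel
\& Pashkovich \cite{KP}; Kaibel \& Walter \cite{KW} observed that they lead to deformed cubes. The role
of reflections for inscribed polytopes with a given normal fan is developed by Manecke \& Sanyal
\cite{MS}. The idea of controlling the faces by an auxiliary $(d-2)$-polytope comes from \cite{SZ}, and
the layers in the proof of Theorem~\ref{thm:cone} are a geometric counterpart of the fissuring of
cubical spheres in \cite{BBC}. The proofs of the three theorems do not use the existence results of
\cite{JZ,Z04,SZ,AKN}.

\section{Products, cubical polytopes and Delaunay subdivisions}

\subsection{Inscribed polytopes}

\begin{definition}[inscribed polytope]
A polytope is \emph{inscribed} if some sphere contains all its vertices. A combinatorial type is
\emph{inscribable} if it has an inscribed realization.
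\end{definition}

We use the following standard fact; see \cite[Sect.~2.4]{GZ}.

\begin{proposition}[stereographic projection]\label{prop:stereo}
Let $v$ be a vertex of an inscribed $d$-polytope $P$, and project the other vertices stereographically
from $v$ to $\R^{d-1}$. The cells of the Delaunay subdivision of the image correspond to the facets of
$P$ that do not contain $v$, and have the same combinatorial types.
\end{proposition}

\subsection{Subcomplexes of products}

Let $\Pi=Q_1\times\dots\times Q_r$ be an even product. We number the vertices of $Q_j$ by $1,\dots,m_j$,
in cyclic order if $Q_j$ is a polygon; for a segment $m_j=2$. The vertices of $\Pi$ are then sequences
$a=(a_1,\dots,a_r)$. The nonempty faces are the products $G=\varphi_1\times\dots\times\varphi_r$ of
nonempty faces $\varphi_j$ of $Q_j$, and the \emph{support} of $G$ is
\[
\supp G:=\{j:\dim\varphi_j>0\}.
\]

\begin{definition}[exposed face]
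Let a point $x_a\in\R^d$ be given for each vertex $a$ of $\Pi$. A vector $u\in\R^d$ \emph{exposes} the
face $G$ of $\Pi$ if the indices $a$ that maximize $\langle u,x_a\rangle$ are exactly the vertices of~$G$.
\end{definition}

\begin{lemma}\label{lem:subcomplex}
Let $\dim\Pi\ge d$, and assume that
\begin{compactenum}[\rm(i)]
\item every vector exposes a face of $\Pi$,
\item every vertex of $\Pi$ is exposed by some vector, and
\item the faces exposed by nonzero vectors have dimension at most $d-1$.
\end{compactenum}
Then $P=\conv\{x_a\}$ is a $d$-polytope, and the faces exposed by nonzero vectors form a subcomplex of
$\partial\Pi$ that is isomorphic to $\partial P$.
\end{lemma}

\begin{proof}
By (ii) the points $x_a$ are distinct vertices of $P$. By (iii) no nonzero vector exposes $\Pi$ itself,
so $\dim P=d$. By (i), every proper nonempty face $F$ of $P$ has the same vertices as a face $G(F)$ of
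$\Pi$. The face $F$ lies in a chain of faces of dimensions $0,1,\dots,d-1$. The image of this chain is
strictly increasing, and its dimensions are at most $d-1$. Hence $\dim G(F)=\dim F$.

It remains to see that all faces of $G(F)$ come from faces of $F$. Let $s=\dim F$. At any vertex, $F$ has
at least $s$ edges. They correspond to edges of the simple $s$-polytope $G(F)$, which has exactly $s$
edges there. So $F$ is simple, and any $i$ of these edges span an $i$-face $F'$ of $F$. Then $G(F')$ is
the unique $i$-face of $G(F)$ that contains these edges. Every nonempty face of $G(F)$ arises in this way.
\end{proof}

\subsection{Cubical \emph{g}-vectors}\label{subsec:gc}

A polytope is \emph{cubical} if all its proper faces are combinatorial cubes. Its vertex figures $P/v$
are then simplicial. We use the $h$- and $g$-vectors of simplicial polytopes as in \cite{BL}.

\begin{definition}[cubical $g$-vector \cite{Adin}]
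For a cubical $d$-polytope $P$, the numbers $h^c_i$ are determined by
\begin{equation}\label{eq:hc}
h^c_0=2^{d-1},\qquad h^c_i+h^c_{i+1}=\sum_{v}h_i(P/v)\quad(0\le i\le d-1),
\end{equation}
where the sum is over all vertices. One sets $g^c_i=h^c_i-h^c_{i-1}$ for $1\le i\le\lfloor d/2\rfloor$.
\end{definition}

This form of the definition is due to Hetyei; see \cite[Sect.~2.2]{AKN}.

\section{Reflections produce inscribed products}\label{sec:reflections}

In this section we construct points $x_a$ on the unit sphere. We then give a sufficient condition
(Lemma~\ref{lem:sufficient}) and a necessary condition (Lemma~\ref{lem:necessary}) for a face of $\Pi$ to
be exposed. All hyperplanes pass through the origin.

\subsection{One factor}

Let $Q$ be a segment or an even polygon, with $m$ vertices. We attach to $Q$ a \emph{chamber}
$W\subset\R^d$ and orthogonal maps $g_1,\dots,g_m$.

If $Q$ is a segment, then $W$ is a closed halfspace, $g_1$ is the identity, and $g_2=\rho$ is the
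reflection in the boundary of $W$. We call this boundary the \emph{axis} of $W$.

If $Q$ is a polygon, then $W$ is a closed wedge between two hyperplanes, with a positive opening angle
smaller than $2\pi/m$. Its \emph{axis} is the intersection of the two hyperplanes. With the reflections
$\rho,\rho'$ in these hyperplanes, we put
\[
g_1=\mathrm{id},\quad g_2=\rho,\quad g_3=\rho\rho',\quad g_4=\rho\rho'\rho,\quad\dots
\]
The wedges $g_1W,\dots,g_mW$ follow each other around the axis, and their interiors are disjoint. So for
$x\in\inte W$ the points $g_1x,\dots,g_mx$ lie on a circle in this order, and they form a convex
$m$-gon. See Figure~\ref{fig:wedge}.

\begin{figure}[htb!]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[black!12] (0,0) -- (0:3.9) arc (0:25:3.9) -- cycle;
\foreach \w in {0,25,50,75,100,125,150} \draw[thin] (0,0) -- (\w:3.9);
\draw[very thick] (8:3) -- (42:3) -- (58:3) -- (92:3) -- (108:3) -- (142:3) -- cycle;
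\foreach \p in {8,42,58,92,108,142} \draw[fill] (\p:3) circle (1.8pt);
\node at (8:3.3) {$x$};
\node at (39:3.45) {$g_2x$};
\node at (140:3.5) {$g_6x$};
\node at (12:1.7) {$W$};
\node at (25:4.15) {$\rho$};
\node at (0:4.15) {$\rho'$};
\end{tikzpicture}
\caption{A hexagon from a wedge. The directions of its edges do not depend on $x$.}
\label{fig:wedge}
\end{figure}

In both cases $Q(x):=\conv\{g_1x,\dots,g_mx\}$ is a realization of $Q$.

\begin{lemma}\label{lem:fan}
Let $\varphi$ be a nonempty face of $Q$. The set $N(\varphi)$ of vectors that attain their maximum on
$Q(x)$ exactly at $\varphi$ is the same for all $x\in\inte W$. If $u\in N(\varphi)$, then $g_a^{-1}u$ is
the same for all vertices $a$ of $\varphi$. The cones $C(\varphi):=g_a^{-1}N(\varphi)$ are nonempty and
invariant under translation along the axis, and they have the following properties.
\begin{compactenum}[\rm(1)]
\item If $a$ is a vertex, then $C(a)\supseteq\inte W$. Equality holds if $Q$ is a segment or $1<a<m$.
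\item If $\varphi$ is an edge $ab$, then $g_a^{-1}g_b$ is a reflection. Its mirror contains
$C(\varphi)$ and does not meet $\inte W$.
\item $C(Q)$ is the axis.
\end{compactenum}
\end{lemma}

\begin{proof}
Since $m$ is even, adjacent vertices $a,b$ have opposite parity. This includes the pair $1,m$. So
$g_a^{-1}g_b$ is a product of an odd number of reflections that fix the axis pointwise, and hence it is
a reflection. Its mirror misses $\inte W$, because $g_ax\ne g_bx$ for $x\in\inte W$. The edge vector
$g_bx-g_ax$ is therefore nonzero and normal to a hyperplane that does not depend on $x$. As $\inte W$ is
connected, this vector depends on $x$ only through a positive factor. The edge directions determine the
cones $N(\varphi)$, which proves the first claim. These cones are invariant under translation along the
axis, which is the orthogonal complement of the edge directions. This also gives (3).

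If $u\in N(\varphi)$ and $a,b\in\varphi$, then $\langle g_a^{-1}u,x\rangle=\langle g_b^{-1}u,x\rangle$ for
all $x$ in an open set. So $g_a^{-1}u=g_b^{-1}u$. This proves the second claim and completes the proof
of~(2).

All vertices of $Q(x)$ have the same norm, so $g_ax\in N(a)$ for every $x\in\inte W$. This is the
inclusion in (1). If $1<a<m$, then the neighbors of $g_ax$ are $g_a\rho x$ and $g_a\rho'x$. Hence $C(a)$
is given by $\langle c,x-\rho x\rangle>0$ and $\langle c,x-\rho'x\rangle>0$, and these inequalities
describe $\inte W$. The argument for a segment is the same.
\end{proof}

\subsection{Several factors}

Now let $\Pi=Q_1\times\dots\times Q_r$. For each factor choose a chamber $W_j$, with maps $g_{j,a}$ and
cones $N_j(\varphi)$, $C_j(\varphi)$ as above, and fix a unit vector $o$. For a vertex $a$ of $\Pi$ define
\[
H^a_0:=\mathrm{id},\qquad H^a_j:=g_{j,a_j}\cdots g_{2,a_2}\,g_{1,a_1},\qquad x_a:=H^a_r\,o .
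\]
All points $x_a$ lie on the unit sphere. We call the chambers \emph{nested} if
$H^a_{j-1}o\in\inte W_j$ for all $a$ and $j$.

\begin{lemma}\label{lem:faces}
If the chambers are nested, then every vector exposes a face of $\Pi$. Let $a$ be a vertex of
$G=\varphi_1\times\dots\times\varphi_r$. The vector $H^a_rc$ exposes $G$ if and only if
\begin{equation}\label{eq:criterion}
H^a_{j-1}c\in C_j(\varphi_j)\qquad\text{for } j=1,\dots,r.
\end{equation}
In particular, every vertex $a$ is exposed, namely by $x_a$.
\end{lemma}

\begin{proof}
Given $u=u_r$, we define faces $\psi_j$ and vectors $u_{j-1}$ for $j=r,\dots,1$ by the conditions
$u_j\in N_j(\psi_j)$ and $u_{j-1}=g_{j,b}^{-1}u_j$, where $b$ is any vertex of $\psi_j$.

To maximize $\langle u,x_b\rangle$, first keep $b_1,\dots,b_{r-1}$ fixed. The point $H^b_{r-1}o$ lies in
$\inte W_r$. By Lemma~\ref{lem:fan} the best values of $b_r$ are exactly the vertices of $\psi_r$, and
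they yield $\langle u_{r-1},H^b_{r-1}o\rangle$. Repeating this for $j=r-1,\dots,1$ shows that $u$ exposes
$\psi_1\times\dots\times\psi_r$.

For $u=H^a_rc$, descending induction on $j$ shows that $\psi_j=\varphi_j$ holds for all $j$ exactly if
$H^a_jc\in N_j(\varphi_j)$ holds for all $j$. This is \eqref{eq:criterion}. The last claim is the case
$c=o$, by Lemma~\ref{lem:fan}(1).
\end{proof}

\subsection{Nearly parallel mirrors}\label{subsec:thin}

We write the points of $\R^d$ as $(t,y)$ with $t\in\R^{d-1}$ and $y\in\R$. Let $\tau$ be the first unit
vector of $\R^{d-1}$, and let $o=(\tau,0)$.

\begin{definition}[the polytope $P_\eps$]
For each factor $Q_j$ let a linear form $\ell_j$ on $\R^{d-1}$ be given, and a second form $\ell_j'$ if
$Q_j$ is a polygon. All these forms take the value $1$ at $\tau$. For $\eps>0$ put
$\delta_j=\eps^{r+1-j}$ and
\[
\pi_j(t,y):=\begin{cases}
\ \ell_j(t)-y/\delta_j&\text{if $Q_j$ is a segment,}\\[2pt]
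\ \bigl(\ell_j(t)-y/\delta_j,\ \ \ell_j'(t)+y/\delta_j\bigr)&\text{if $Q_j$ is a polygon.}
\end{cases}
\]
The chamber $W_j$ is the set on which all coordinates of $\pi_j$ are nonnegative. With these chambers,
$P_\eps:=\conv\{x_a\}$.
\end{definition}

The axis of $W_j$ is $\ker\pi_j$. If $\eps$ and the forms are rational, then so are all reflections and
all points $x_a$. From now on $\Pi$ and the forms are fixed and $\eps$ is sufficiently small. The
constants in $O(\cdot)$ do not depend on $\eps$.

The mirrors of $W_j$ are the hyperplanes $y=\delta_j\ell_j(t)$ and $y=-\delta_j\ell_j'(t)$. Each wedge
therefore has a positive opening angle of size $O(\delta_j)$, so it is narrow enough. With
$J(t,y):=(t,-y)$ we have
\begin{equation}\label{eq:g}
g_{j,b}=J^{\,b-1}+O(\delta_j).
\end{equation}
Hence $H^a_{j-1}$ differs by $O(\delta_{j-1})$ from the map $(t,y)\mapsto(t,\sigma_jy)$, where
$\sigma_j=\prod_{i<j}(-1)^{a_i-1}$. Since $\delta_{j-1}=\eps\delta_j$, this gives the basic estimate
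\begin{equation}\label{eq:basic}
\pi_j\bigl(H^a_{j-1}(t,y)\bigr)=\pi_j(t,\sigma_jy)+O(\eps)\,\|(t,y)\|.
\end{equation}
At the point $o$, all coordinates of the right-hand side are $1+O(\eps)$. So the chambers are nested,
and conditions (i) and (ii) of Lemma~\ref{lem:subcomplex} hold.

\begin{lemma}[faces that occur]\label{lem:sufficient}
Let $I\subseteq\{1,\dots,r\}$. Assume that the forms of the factors in $I$ are linearly independent, and
that they all vanish at some $t^*\ne0$ at which the forms of the other factors are positive. Then every
face of $\Pi$ with support $I$ is exposed by a nonzero vector.
\end{lemma}

\begin{proof}
Let $G=\varphi_1\times\dots\times\varphi_r$ have support $I$, and let $a$ be a vertex of $G$. We find a
solution of \eqref{eq:criterion} of the form $c=(t,0)$. By \eqref{eq:basic}, the linear map
\[
T_\eps:\ t\longmapsto\bigl(\pi_j(H^a_{j-1}(t,0))\bigr)_{j\in I}
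\]
converges for $\eps\to0$ to the map given by the forms of the factors in $I$. The limit is surjective
and vanishes at $t^*$. So for small $\eps$ the map $T_\eps$ is surjective, and it vanishes at a point
$t_\eps=t^*+O(\eps)$. Again by \eqref{eq:basic}, we have $H^a_{j-1}(t_\eps,0)\in\inte W_j$ for all
$j\notin I$.

Fix such an $\eps$. Choose $z_j\in\pi_j(C_j(\varphi_j))$ for $j\in I$, and a vector $s$ with
$T_\eps s=(z_j)_{j\in I}$. Let $t=t_\eps+\eta s$ with $\eta>0$ small, so that $t\ne0$. For $j\notin I$ we
still have $H^a_{j-1}(t,0)\in\inte W_j\subseteq C_j(a_j)$. For $j\in I$ we have
$\pi_j(H^a_{j-1}(t,0))=\eta z_j$. As $C_j(\varphi_j)$ is a cone that is invariant under translation along
$\ker\pi_j$, it contains $H^a_{j-1}(t,0)$.
\end{proof}

\begin{lemma}[faces that do not occur]\label{lem:necessary}
Let $G=\varphi_1\times\dots\times\varphi_r$ be a face of positive dimension that is exposed by a nonzero
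vector, and let $i=\min\supp G$. Then there is $t\ne0$ in $\R^{d-1}$ with the following properties.
\begin{compactenum}[\rm(a)]
\item If $\dim\varphi_i=2$, then $\ell_i(t)+\ell_i'(t)=0$.
\item If $j>i$ and $Q_j$ is a segment, then $\ell_j(t)\ge0$, with equality if $j\in\supp G$.
\item If $j>i$, $j\in\supp G$, and $Q_j$ is a polygon, then $\ell_j(t)\ell_j'(t)\le0$. Both factors
vanish if $\dim\varphi_j=2$.
\end{compactenum}
\end{lemma}

\begin{proof}
The conclusion does not involve $\eps$, and $\Pi$ has finitely many faces. So it is enough to prove the
conclusion for a face $G$ that is exposed by a nonzero vector for a sequence of values $\eps\to0$.

For each of these values take a unit vector $c$ that satisfies \eqref{eq:criterion}, and write
$H^a_{i-1}c=(t_\eps,y_\eps)$. This vector lies in $C_i(\varphi_i)$, and $\varphi_i$ contains an edge. By
Lemma~\ref{lem:fan} and \eqref{eq:g}, the vector is fixed by a reflection of the form $J+O(\delta_i)$.
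Hence $y_\eps=O(\delta_i)$. After passing to a subsequence, $t_\eps$ converges to a unit vector $t$.

If $\dim\varphi_i=2$, then $\pi_i(t_\eps,y_\eps)=0$. Adding the two coordinates and passing to the limit
gives~(a).

For $j>i$ we get $H^a_{j-1}c=(t_\eps,0)+O(\delta_{j-1})$ from \eqref{eq:g}. Therefore
$\pi_j(H^a_{j-1}c)$ converges to $\ell_j(t)$ for a segment, and to $(\ell_j(t),\ell_j'(t))$ for a polygon.
For a segment, $\pi_j$ is positive on $C_j(\varphi_j)$ if $\varphi_j$ is a vertex, and zero otherwise.
This gives (b). For an edge $\varphi_j$ of a polygon, $C_j(\varphi_j)$ lies in a hyperplane that misses
$\inte W_j$, and hence also $-\inte W_j$. So the product of the two coordinates of $\pi_j$ is nonpositive
on it. If $\dim\varphi_j=2$, then $\pi_j$ vanishes on $C_j(\varphi_j)$. This gives (c).
\end{proof}

We will also need the vertex figures. Assume that Lemma~\ref{lem:subcomplex} applies, and that
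$1<a_j<m_j$ for every polygon $Q_j$. By Lemmas~\ref{lem:fan}(1) and~\ref{lem:faces}, the normal cone of
$P_\eps$ at $x_a$ is the image under $H^a_r$ of the cone on which all coordinates of the maps
$\pi_j\circ H^a_{j-1}$ are nonnegative. Passing to the dual cone, we obtain:
\begin{equation}\label{eq:figure}
\text{the coordinates of the maps $\pi_j\circ H^a_{j-1}$ generate a cone over the vertex figure $P_\eps/x_a$.}
\end{equation}
If $Q_j$ is a segment, then the form $\pi_j\circ H^a_{j-1}$ belongs to the edge of $\Pi$ in direction~$j$.

\section{Skeleta of even products are inscribable}\label{sec:skeleta}

The next proposition contains the ``if'' part of Theorem~\ref{thm:skeleta}. It also preserves many faces
of higher dimension, and we need these for Theorem~\ref{thm:fat}.

\begin{proposition}\label{prop:main}
Let $d\ge4$, and let $\Pi$ be an even product of dimension at least $d$. There is a $d$-polytope $P$ with
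rational vertices on the unit sphere such that $\partial P$ is isomorphic to a subcomplex of
$\partial\Pi$. This subcomplex contains every face $G$ with $|\supp G|\le\lfloor d/2\rfloor-1$.
\end{proposition}

\begin{proof}
Identify $\R^{d-1}$ with the polynomials of degree at most $d-2$ in one variable $\xi$, via their
coefficients, so that $\tau$ is the constant polynomial $1$. We use the forms
\[
\ell_j(t):=t(2j),\qquad \ell_j'(t):=t(2j+1),
\]
and we let $P=P_\eps$ for a small rational $\eps$.

Let a face $G$ of positive dimension be exposed by a nonzero vector, and take $i$ and $t$ as in
Lemma~\ref{lem:necessary}. By (b) and (c), the polynomial $t$ has at least $\dim\varphi_j$ distinct roots
in the interval $[2j,2j+1]$ for each $j>i$. By (a), it has at least $\dim\varphi_i-1$ roots in
$[2i,2i+1]$. These intervals are disjoint, and $t\ne0$ has degree at most $d-2$. Hence $\dim G-1\le d-2$.
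This is condition (iii) of Lemma~\ref{lem:subcomplex}. So $P$ is a $d$-polytope, and $\partial P$ is a
subcomplex of $\partial\Pi$.

Now let $|I|\le\lfloor d/2\rfloor-1$. The forms of the factors in $I$ are evaluations at no more than
$d-2$ distinct points, so they are linearly independent. The polynomial
\[
t^*(\xi)=\prod_{j\in I}(\xi-2j)(\xi-2j-1)
\]
has degree at most $d-2$. It vanishes at $2j$ and $2j+1$ for $j\in I$, and it is positive at all other
integers. By Lemma~\ref{lem:sufficient}, all faces with support $I$ belong to $\partial P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skeleta}]
Let $2k+2\le d\le n$. A face of $\Pi$ of dimension at most $k$ has a support of size at most
$k\le\lfloor d/2\rfloor-1$. So the polytope $P$ of Proposition~\ref{prop:main} has the same $k$-skeleton
as $\Pi$. If $\Pi$ is a cube, then all proper faces of $P$ are cubes.

The converse is a standard argument, which does not use the sphere. The graph of $\Pi$ is $n$-regular,
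and every vertex of a $d$-polytope has degree at least $d$. So $d\le n$. The boundary complex of every
$n$-polytope refines that of the $n$-simplex \cite[Thm.~11.1.1]{Gruenbaum}. As $n\ge2k+2$, the
$k$-skeleton of $\Pi$ thus contains a homeomorphic copy of the $k$-skeleton of the $(2k+2)$-simplex. By
the van Kampen--Flores theorem \cite[Sect.~11.1]{Gruenbaum}, this complex does not embed in $\R^{2k}$.
But the $k$-skeleton of a polytope of dimension at most $2k+1$ does. Hence $d\ge2k+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fat}]
Apply Proposition~\ref{prop:main} with $d=4$ to the product of $r$ copies of the $m$-gon. All faces whose
support has at most one element belong to $\partial P$. So $f_0=m^r$ and $f_1=rm^r$, and $\partial P$
contains all $p=rm^{r-1}$ copies of the factors, which we call its \emph{polygons}.

The rest is Ziegler's count \cite{Z04}. Each facet of $P$ is a $3$-face of the product. It is either a
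prism, that is, a polygon times an edge, or a product of three edges. Each polygon lies in two facets,
which have to be prisms, and each prism contains two polygons. So there are $p$ prisms. If $q$ denotes
the number of other facets, then
\[
f_3=p+q,\qquad 2f_2=(m+2)p+6q.
\]
Euler's equation $f_2-f_3=f_1-f_0$ now reads $\frac12rm^r+2q=(r-1)m^r$, so $q=\frac14(r-2)m^r$. This
yields $f_2$ and $f_3$, and also $f_{03}=2mp+8q=4(r-1)m^r$. Divided by $rm^r$, the vector
$(f_0,f_1,f_2,f_3;f_{03})$ tends to $(0,1,\frac54,\frac14;4)$, which gives the two limits.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Delaunay}]
By Theorem~\ref{thm:skeleta} there is an inscribed cubical $4$-polytope with the graph of the $n$-cube.
It satisfies $f_2=3f_3$, so Euler's equation gives $f_3=(n-2)2^{n-2}$. Each vertex figure is a simplicial
$3$-polytope with $n$ vertices, so each vertex lies in $2n-4$ facets. Now apply
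Proposition~\ref{prop:stereo}.
\end{proof}

\section{Inscribed cubical polytopes span the orthant}\label{sec:cubical}

We now replace the moment curve by an arbitrary simplicial polytope $\Delta\subset\R^{d-2}$, where
$d\ge4$. A point $v\in\R^{d-2}$ defines the linear form
\[
\ell_v(t):=\langle(1,v),t\rangle
\]
on $\R^{d-1}$, and $\ell_v(\tau)=1$. Points are in \emph{general position} if any $d-1$ of their forms are
linearly independent. Theorem~\ref{thm:cone} will follow from the next proposition.

\begin{proposition}\label{prop:layers}
Let $\Delta$ be a simplicial $(d-2)$-polytope with $n$ vertices, and let $m\ge4$ be even. There is an
inscribed cubical $d$-polytope with $m2^n$ vertices, all of degree at most $n+2$, in which at least
$(m-2)2^n$ vertex figures are combinatorially equivalent to the bipyramid over~$\Delta$.
\end{proposition}

\begin{proof}
Perturb the vertices of $\Delta$ into general position. Let $Q_1$ be an $m$-gon, and let
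$Q_2,\dots,Q_{n+1}$ be segments. The segments receive the forms $\ell_2,\dots,\ell_{n+1}$ of the vertices
of $\Delta$. The polygon receives $\ell_1=\ell_1'=\lambda$, where $\lambda$ is the average of
$\ell_2,\dots,\ell_{n+1}$.

Let a face $G$ of positive dimension be exposed by a nonzero vector, and take $t$ as in
Lemma~\ref{lem:necessary}. Suppose that $\varphi_1=Q_1$. Then $\lambda(t)=0$ by (a), and $\ell_j(t)\ge0$
for all $j\ge2$ by (b). So all these forms vanish at $t$, which is impossible for $t\ne0$. Hence $G$ is a
product of $|\supp G|$ edges. By (b), at least $\dim G-1$ of the forms $\ell_2,\dots,\ell_{n+1}$ vanish
at $t$. General position gives $\dim G\le d-1$. By Lemma~\ref{lem:subcomplex}, $P_\eps$ is a cubical
$d$-polytope with $m2^n$ vertices, and their degrees are at most $\dim\Pi=n+2$.

Consider a vertex $a$ with $1<a_1<m$, and substitute $y=\delta_1z$. By \eqref{eq:basic}, the forms in
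\eqref{eq:figure} converge for $\eps\to0$ to
\[
\lambda(t)-z,\qquad\lambda(t)+z,\qquad\ell_2(t),\ \dots,\ \ell_{n+1}(t).
\]
The form $\lambda$ belongs to an interior point of $\Delta$. So these limits generate the cone over a
bipyramid over $\Delta$, and each of them spans an extreme ray. The bipyramid is simplicial, so a small
perturbation does not change its combinatorial type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
Fix $\Delta$, and let $m\to\infty$ in Proposition~\ref{prop:layers}. The bipyramid over $\Delta$ has the
$h$-numbers $h_i(\Delta)+h_{i-1}(\Delta)$, where $h_{-1}=0$. The other vertex figures make up a fraction
of at most $2/m$, and their $h$-numbers are bounded in terms of $n$ and $d$. So \eqref{eq:hc} gives
\[
h^c_0/f_0\longrightarrow0,\qquad (h^c_i+h^c_{i+1})/f_0\longrightarrow h_i(\Delta)+h_{i-1}(\Delta).
\]
By induction on $i$ we get $h^c_{i+1}/f_0\to h_i(\Delta)$. Hence $g^c_{i+1}/f_0\to g_i(\Delta)$ for
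$0\le i\le k$, with $g_0(\Delta)=1$.

Billera \& Lee \cite{BL} proved that every M-sequence $(1,g_1,\dots,g_k)$ is the $g$-vector of a simplicial
$(d-2)$-polytope. For $0\le i\le k$ and $N\ge1$, take $g_j=\binom{N+j-1}{j}$ for $j\le i$ and $g_j=0$ for
$j>i$. After division by $g_i$, this M-sequence tends to the $(i+1)$st unit vector as $N\to\infty$. So
the closed cone contains all unit vectors.
\end{proof}

Finally we show that, when all factors are segments, the construction reproduces the combinatorial types
of Sanyal and Ziegler. We recall their description \cite[Thm.~3.7]{SZ}, in the form given in
\cite[Sect.~4]{AKN}.

Let $\Delta$ be a simplicial $(d-2)$-polytope with ordered vertices $v_1,\dots,v_{n-1}$ in general
position, and let $v_0$ be one more point. For $1\le b\le n-d+1$, the \emph{lexicographic diamond} $D_b$
is the simplicial polytope with the vertices $(v_i,w_i)$, $0\le i\le n-1$, where
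\[
w_0\gg w_1\gg\dots\gg w_{b-1}\gg-w_b>0=w_{b+1}=\dots=w_{n-1}.
\]
The Sanyal--Ziegler polytope $Q(\Delta)$ is a cubical $d$-polytope whose boundary is a subcomplex of the
$n$-cube with all $2^n$ vertices. Its vertex figure at $a\in\{1,2\}^n$ is $D_b$ with
\[
b=\min\bigl(\{j:a_j=2\}\cup\{n-d+1\}\bigr),
\]
and the point $(v_i,w_i)$ belongs to the edge in direction $i+1$.

\begin{proposition}\label{prop:SZ}
Every polytope $Q(\Delta)$ is inscribable.
\end{proposition}

\begin{proof}
Choose $v_0$ so that $v_0,\dots,v_{n-1}$ are in general position, and take $n$ segments with the forms
$\ell_j=\ell_{v_{j-1}}$. By Lemma~\ref{lem:necessary}(b) and general position, the faces exposed by
nonzero vectors have dimension at most $d-1$. So $\partial P_\eps$ is a subcomplex of the $n$-cube.

Fix a vertex $a$. By \eqref{eq:basic} and \eqref{eq:figure}, and after a sign change in the last
coordinate, the cone over the vertex figure is generated by the vectors
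\[
(1,\ v_{j-1},\ \sigma_j/\delta_j)+O(\eps),\qquad j=1,\dots,n.
\]
Expand the determinant of any $d$ of them along the last coordinate. By general position, the term with
the smallest index $j$ dominates. So all these determinants are nonzero, and their signs agree with those
for the points $(v_i,w_i)$ with $w_i=\sigma_{i+1}/\delta_{i+1}$. They depend only on
$\sigma_1,\dots,\sigma_{n-d+1}$.

If the first entry $2$ of $a$ is in position $b\le n-d$, then $w_0,\dots,w_{b-1}$ are positive, $w_b$ is
negative, and the remaining heights are negligible. Since $D_b$ is simplicial, the vertex figure is
$D_b$. Otherwise $\sigma_1=\dots=\sigma_{n-d+1}=1$, and the vertex figure is $D_{n-d+1}$. Thus
$\partial P_\eps$ and $\partial Q(\Delta)$ are subcomplexes of the $n$-cube with the same link at every
vertex, so they coincide.
\end{proof}

\end{document}
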